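\documentclass{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\Mat}{\mathbb M}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lin}{\operatorname{lin}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{Representing multipliers of quantum group algebras on non-commutative $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daws represented the multiplier algebras of the Fourier algebra isometrically on a direct sum of non-commutative $L^p$ spaces. We prove that his theorem holds for the convolution algebra of every locally compact quantum group, for both bounded and completely bounded multipliers. It also holds for one-sided completely bounded multipliers. For one-sided multipliers which are merely bounded, we prove it for all Kac algebras, and show that it fails for a compact quantum group. Finally, we answer Daws's question of whether $A_p(\hat G)$ is always an algebra: if $p\neq2$ and $G$ is finitely generated and residually finite, then it is an algebra exactly when $G$ is virtually abelian.
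\end{abstract}

\section{Introduction}

A locally compact quantum group $\G$, in the sense of Kustermans and Vaes \cite{kv1,kv2}, is given by a von Neumann algebra with a coproduct and invariant weights. The coproduct turns the predual $A=L^1(\G)$ into a completely contractive Banach algebra. The commutative examples give the group algebras $L^1(G)$, and the cocommutative examples give the Fourier algebras $A(G)$.

There are four multiplier algebras to consider. A \emph{left multiplier} is a bounded linear map $l:A\to A$ with $l(\omega\nu)=l(\omega)\nu$. A \emph{two-sided multiplier} is a pair $m=(l,r)$ of bounded linear maps with $\omega l(\nu)=r(\omega)\nu$; we write $m\omega=l(\omega)$ and $\omega m=r(\omega)$. These form algebras $M^l(A)\subseteq\B(A)$ and $M(A)\subseteq\B(A)\oplus_\infty\B(A)$. Replacing $\B(A)$ by $\CB(A)$ gives the operator spaces $M^l_{cb}(A)$ and $M_{cb}(A)$.

Following an idea of Young \cite{young}, Daws \cite[Section~5]{daws} let $MA(G)$ and $M_{cb}A(G)$ act on an $\ell^2$ sum $E$ of non-commutative $L^p$ spaces of the group von Neumann algebra. He showed that these representations are weak$^*$-continuous and (completely) isometric, and that their ranges are the idealisers of $A(G)$ in $\B(E)$ and $\CB(E)$. This gives a concrete reflexive space in place of the abstract ones of \cite{daws07,uygul}. His proof computes with functions on $G$, and in the completely bounded case it uses the commutativity of $A(G)$ to find the range.

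In this paper we prove the theorem for every locally compact quantum group (Theorem~\ref{thm:main}). No amenability, unimodularity or traciality is assumed. Some of the ingredients are already known. Convolution of $L^1(\G)$ with $L^p(\G)$ was studied by Caspers \cite{caspers} and by Liu, Wang and Wu \cite{lww}. Skalski and Viselter \cite{sv} studied convolution operators in the symmetric embedding which we use. Section~\ref{sec:lp} recalls this embedding. In Section~\ref{sec:qg} we pass from convolution operators to multipliers; the difficulty is that $A$ need not have a bounded approximate identity. The representation theorem follows in Section~\ref{sec:rep}.

Section~\ref{sec:left} deals with left multipliers. Here one cannot interpolate between $L^1$ and $L^\infty$, and the issue is boundedness on $L^2$. Completely bounded one-sided multipliers have bounded symbols in the dual von Neumann algebra, by Junge, Neufang and Ruan \cite{jnr}. Without complete boundedness, the symbols found in \cite{kr} and \cite[Proposition~8.8]{daws10} are a priori unbounded; Wang \cite[Proposition~2.7]{wang} obtained bounds for two-sided multipliers of compact quantum groups. We show that every bounded left multiplier $l$ of a Kac algebra has a symbol of norm at most $\|l\|$. The constant $1$, which an isometric representation requires, comes from the Schwarz lemma on the unit ball of a C$^*$-algebra. We deduce the representation theorem for $M^l_{cb}(A)$ in general, and for $M^l(A)$ in the Kac case (Theorem~\ref{thm:left}). For general $\G$ it is false for $M^l(A)$ (Theorem~\ref{thm:counter}).

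Daws also defined spaces $A_p(\hat G)\subseteq C^*_\lambda(G)$, and left open whether they are always algebras. Arhancet \cite{arhancet} showed that an analogue for completely bounded Schur multipliers is an algebra. In Section~\ref{sec:ap} we show that if $G$ is discrete, $p\neq2$, and $A_p(\hat G)$ is an algebra, then $G$ satisfies a law $[x^e,y^e]=1$. This gives a negative answer for each $p\neq2$, and a classification among finitely generated residually finite groups. We do not obtain a classification for all locally compact groups.

We write $p'$ for the conjugate index of $p$. Inner products are linear in the first variable, and $\omega_{\xi,\eta}(x)=(x\xi|\eta)$. A matrix of maps on an operator space $X$ is normed in $\Mat_k(\CB(X))=\CB(X,\Mat_k(X))$. For interpolation we follow \cite{bl} and \cite{pisier}.

\section{Non-commutative $L^p$ spaces}\label{sec:lp}

Let $\M$ be a von Neumann algebra with a normal semifinite faithful weight $\varphi$. Let $\mf n=\{x:\varphi(x^*x)<\infty\}$ and $\mf m=\lin\mf n^*\mf n$. Let $(H,\Lambda)$ be the GNS construction, with modular data $J,\nabla,(\sigma_t)$. Let $\mf a_0\subseteq\M$ be the maximal Tomita algebra, and let $\mf d=\lin\mf a_0^*\mf a_0$.

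The following facts are due to Terp \cite{terp} and Izumi \cite{izumi1,izumi2}, and are collected in \cite[Section~3]{daws}. Let $L$ be the space of $x\in\M$ for which there is $\varphi_x\in\M_*$ with
\[ \ip{a^*b}{\varphi_x}=(xJ\Lambda(a)|J\Lambda(b))\qquad(a,b\in\mf n). \]
Then $\mf m\subseteq L$, with $\varphi_{a^*b}=\omega_{J\Lambda(a),J\Lambda(b)}$. The functionals $\varphi_x$ are dense in $\M_*$, and $\ip{y}{\varphi_x}=\ip{x}{\varphi_y}$ for $x,y\in L$. Identifying $x$ with $\varphi_x$ makes $(\M,\M_*)$ a compatible couple with intersection $L$. There is a pairing
\[ [z+\nu,y]=\ip{z}{\varphi_y}+\ip{y}{\nu}\qquad(z\in\M,\ \nu\in\M_*,\ y\in L). \]
Call a subset of $L$ \emph{separating} if no non-zero member of $\M+\M_*$ annihilates it. The space $\mf d$ is separating; this is the agreement of Izumi's definition of $L$ with Terp's. The KMS condition gives
\begin{equation}\label{eq:kms}
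\varphi(z^*x)=\ip{z^*}{\varphi_{\sigma_{i/2}(x)}},\qquad
\varphi(xz)=\ip{z}{\varphi_{\sigma_{-i/2}(x)}}\qquad(x\in\mf d,\ z\in\mf n).
\end{equation}

For $1<p<\infty$ we define the operator space
\[ L^p=(\M^\op,\M_*)_{[1/p]}. \]
It is reflexive, it contains $L$ densely, and $[\cdot,\cdot]$ extends to an isometric duality between $L^p$ and $L^{p'}$. Hence every separating subspace of $L$ is dense in $L^p$.

The map
\begin{equation}\label{eq:ltwo}
x\mapsto\nabla^{1/4}\Lambda(x)\qquad(x\in\mf m)
\end{equation}
extends to a complete isometry of $L^2$ onto Pisier's operator Hilbert space $H_{oh}=(H_r,H_c)_{[1/2]}$, where $H_r$ and $H_c$ are the row and column spaces. In \cite{daws} the formula is given on $\mf d$. It holds on $\mf m$ because, by \eqref{eq:kms}, $[x,y]=(\nabla^{1/4}\Lambda(x)|\nabla^{1/4}\Lambda(y^*))$ for $x\in\mf m$ and $y\in\mf d$.

We need a way to recognise separating sets. The graph of $\Lambda$ is weak$^*$-closed in $\M\oplus H$, and we call the resulting weak$^*$ topology on $\mf n$ the \emph{graph topology}. The next lemma is a standard smoothing argument.

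\begin{lemma}\label{lem:core}
Let $\mf c\subseteq\mf n$ be a $(\sigma_t)$-invariant subspace which is $\sigma$-weakly dense in $\M$. Suppose that its closure $\overline{\mf c}$ in the graph topology contains $\M\mf c$. Then $\mf c^*\mf c$ is separating.
\end{lemma}
\begin{proof}
For $e\in\M$ let $\tilde e=\pi^{-1/2}\int\exp(-t^2)\sigma_t(e)\,dt$. If $e\in\mf c$ then $\tilde e\in\overline{\mf c}$. As $\overline{\mf c}$ is a left ideal, also $b\tilde e\in\overline{\mf c}$ for $b\in\mf n$, and we have
\[ \Lambda(b\tilde e)=J\sigma_{i/2}(\tilde e)^*J\Lambda(b). \]
The maps $e\mapsto\tilde e$ and $e\mapsto\sigma_{i/2}(\tilde e)$ are normal and unital. Letting $e\to1$ $\sigma$-weakly through $\mf c$ shows that $b\in\overline{\mf c}$, so $\overline{\mf c}=\mf n$. For $w\in\M+\M_*$, the form $(a,b)\mapsto[w,a^*b]$ is separately continuous in the graph topology. So if $w$ annihilates $\mf c^*\mf c$, then it annihilates $\mf m$, and $w=0$.
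\end{proof}

\section{Non-commutative $L^p$ spaces associated to a quantum group}\label{sec:qg}

From now on $\M=L^\infty(\G)$, with coproduct $\Delta$ and left Haar weight $\varphi$. We give $A=\M_*$ the product $\omega\nu=(\omega\otimes\nu)\Delta$, and write $L^p(\G)$ for $L^p$. We first list what we use from \cite{kv1,kv2}.

The multiplicative unitary $W\in\M\overline\otimes\hat\M$ satisfies $\Delta(x)=W^*(1\otimes x)W$ and $(\Delta\otimes\id)W=W_{13}W_{23}$. The map $\lambda(\omega)=(\omega\otimes\id)W$ is an injective homomorphism with $\sigma$-weakly dense range in $\hat\M$. In particular, $\omega A=0$ or $A\omega=0$ implies $\omega=0$. The span of $(\M\otimes1)\Delta(\M)$ is $\sigma$-weakly dense in $\M\overline\otimes\M$, and only scalars satisfy $\Delta(x)=x\otimes1$. The span of $\M'\hat\M=J\M\hat\M J$ is $\sigma$-weakly dense in $\B(H)$, see \cite{vvd}. Write $b_\omega=(\omega\otimes\id)\Delta(b)$. The map $b\mapsto b_\omega$ preserves $\mf n$ and $\mf m$, and
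\begin{equation}\label{eq:W}
\Lambda(b_\omega)=(\omega\otimes\id)(W^*)\Lambda(b)\qquad(b\in\mf n).
\end{equation}

The antipode is $S=R\tau_{-i/2}$, where $(\tau_t)$ is the scaling group and $R(x)=\hat Jx^*\hat J$ is the unitary antipode. We have
\[ \Delta\sigma_t=(\tau_t\otimes\sigma_t)\Delta,\qquad
(\hat J\otimes J)W(\hat J\otimes J)=W^*,\qquad
S\big((\id\otimes\mu)W\big)=(\id\otimes\mu)(W^*) \]
for $\mu\in\B(H)_*$, and
\begin{equation}\label{eq:strong}
S\big((\id\otimes\varphi)(\Delta(a^*)(1\otimes b))\big)=(\id\otimes\varphi)\big((1\otimes a^*)\Delta(b)\big)\qquad(a,b\in\mf n).
\end{equation}
The map $\omega\mapsto\omega^\natural=\omega\circ R$ is an involutive anti-automorphism of $A$.

Finally, the reduced C$^*$-algebra $C_0(\G)$ is $\sigma$-weakly dense in $\M$ and $(\sigma_t)$-invariant, and $\mf n\cap C_0(\G)$ is dense in it. Its dual is an algebra with separately weak$^*$-continuous product, and contains $A$ as a closed ideal.

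We let $A$ act on $\M_*$ by left multiplication, and on $\M$ by
\[ \omega\cdot z=(\omega^\natural\otimes\id)\Delta(z). \]
These actions are compatible. This is a form of the KMS-symmetry studied in \cite{sv}, and we include a proof.

\begin{proposition}\label{prop:compat}
For $\omega\in A$ and $x\in L$, we have $\omega\cdot x\in L$ and $\varphi_{\omega\cdot x}=\omega\varphi_x$. The resulting action on $\M+\M_*$ satisfies $[\omega\cdot w,y]=[w,\omega^\natural\cdot y]$ for $y\in L$.
\end{proposition}
\begin{proof}
For $x,y\in\mf d$ let $B(y,x)=(\id\otimes\varphi_x)\Delta(y)$. As $\varphi_{\sigma_t(x)}=\varphi_x\sigma_{-t}$, we have $\tau_t(B(y,x))=B(\sigma_t(y),\sigma_t(x))$. The right-hand side extends to an entire function of $t$, so the identity holds for complex $t$. By \eqref{eq:kms} and \eqref{eq:strong},
\[ B(x,\sigma_{-i/2}(y))=S\big(B(y,\sigma_{i/2}(x))\big)=R\big(B(\sigma_{-i/2}(y),x)\big). \]
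Thus $B(y,x)=R(B(x,y))$ for all $x,y\in\mf d$. Applying $\omega$ gives $[\omega\varphi_x,y]=[\omega\cdot x,y]$. As $\mf d$ is separating, the first claim holds for $x\in\mf d$.

Suppose that the first claim holds for some $y\in L$ and all $\omega$. Then for $z\in\M$ and $\nu\in\M_*$,
\[ [\omega\cdot z,y]=\ip{z}{\omega^\natural\varphi_y}=[z,\omega^\natural\cdot y],\qquad
[\omega\nu,y]=\ip{\omega^\natural\cdot y}{\nu}=[\nu,\omega^\natural\cdot y]. \]
Taking $z=x\in L$, $\nu=\varphi_x$ and $y\in\mf d$ proves the first claim in general. The display then holds for all $y\in L$, which is the second claim.
\end{proof}

Let $\mf m_0=\lin A\cdot\mf m\subseteq\mf m$. The following takes the place of an approximate identity.

\begin{proposition}\label{prop:sep}
The space $\mf m_0$ is separating. Consequently $\mf m_0$ is dense in each $L^p(\G)$, and if $w\in\M+\M_*$ and $A\cdot w=0$, then $w=0$.
\end{proposition}
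\begin{proof}
We first check that $\mf c=\lin\{b_\omega:b\in\mf n,\ \omega\in A\}$ satisfies the hypotheses of Lemma~\ref{lem:core}. It is invariant, as $\sigma_t(b_\omega)=\sigma_t(b)_{\omega\tau_{-t}}$. It is $\sigma$-weakly dense, as any $\nu\in A$ which annihilates it has $A\nu=0$. Next, the pair
\[ \big((\omega\otimes\id)(X\Delta(b)),\ (\omega\otimes\id)(XW^*)\Lambda(b)\big)\in\M\oplus H \]
depends weak$^*$-continuously on $X\in\M\overline\otimes\M$. For $X=(d\otimes1)\Delta(e)$, it is the point of the graph of $\Lambda$ above $(eb)_{\omega(d\,\cdot)}\in\mf c$. Such $X$ have dense span. For $X=1\otimes c$ we get the point above $cb_\omega$, and so $\M\mf c\subseteq\overline{\mf c}$.

It remains to show that if $w=z+\omega_{\xi,\eta}$ annihilates $\mf m_0$, then it annihilates $\mf c^*\mf c$. Let $K=H\oplus H\oplus H$, let $\Gamma(b)=(\Lambda(b),b\xi,b\eta)$, and define $T\in\B(K)$ by $T(\alpha,\beta,\gamma)=(Jz^*J\alpha,0,\beta)$. Then $[w,a^*b]=(T\Gamma(b)|\Gamma(a))$ for $a,b\in\mf n$. Define $V_b:H\to H\otimes K$ by
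\[ V_b\zeta=\big(W^*(\zeta\otimes\Lambda(b)),\ \Delta(b)(\zeta\otimes\xi),\ \Delta(b)(\zeta\otimes\eta)\big). \]
Then $V_b\in\M\overline\otimes\B(\mathbb C,K)$, and $(\omega\otimes\id)V_b=\Gamma(b_\omega)$ by \eqref{eq:W}. Set
\[ \Phi_{a,b}(\theta)=V_a^*(\theta\otimes T)V_b\qquad(\theta\in\B(H)). \]
This is a normal, completely bounded $\M'$-bimodule map.

Let $(e_i)$ be an orthonormal basis of $H$. Given $\zeta,\zeta'\in H$, put $b_i=b_{\omega_{\zeta,e_i}}$ and $a_i=a_{\omega_{\zeta',e_i}}$. Then $\sum a_i^*b_i$ converges $\sigma$-weakly to $c=(a^*b)_{\omega_{\zeta,\zeta'}}\in\mf m_0$. The families $(\Lambda(a_i))$ and $(\Lambda(b_i))$ are square summable, so $\sum\varphi_{a_i^*b_i}$ converges in norm. Pairing with $L$ shows that its sum is $\varphi_c$. Hence
\[ (\Phi_{a,b}(1)\zeta|\zeta')=\sum_i[w,a_i^*b_i]=[w,c]=0. \]
So $\Phi_{a,b}(1)=0$ for all $a,b\in\mf n$.

As $(b_\omega)_\nu=b_{\omega\nu}$, we have $V_{b_\omega}=(\omega\otimes\id\otimes\id)(W_{12}^*(1\otimes V_b)W)$. Take $\omega=\omega_{\zeta,\alpha}$ and $\omega'=\omega_{\zeta',\alpha'}$, and let $\theta=(\,\cdot\,|\alpha)\alpha'$. Then
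\[ 0=\Phi_{a_{\omega'},b_\omega}(1)=(\omega_{\zeta,\zeta'}\otimes\id)\Big(W^*\,(\id\otimes\Phi_{a,b})\big(W(\theta\otimes1)W^*\big)\,W\Big). \]
Thus $(\id\otimes\Phi_{a,b})(W(\theta\otimes1)W^*)=0$ for each rank-one $\theta$. Slicing the first leg shows that $\Phi_{a,b}$ vanishes on $\lambda(A)\lambda(A)^*$. So it vanishes on $\hat\M$, hence on $\M'\hat\M$, and hence on $\B(H)$. In particular, with the same notation,
\[ [w,(a_{\omega'})^*b_\omega]=(\Phi_{a,b}(\theta)\zeta|\zeta')=0, \]
as required. The last claim follows from Proposition~\ref{prop:compat}.
\end{proof}

A left multiplier $l$ maps $\mf m_0\subseteq\M_*$ into itself, because $l(\omega\cdot x)=l(\omega)\cdot x$. We say that $l$ \emph{acts on} $L^p(\G)$ if this map is bounded for the $L^p$ norm, and then we write $\pi^p(l)$ for its extension. Thus $\pi^p$ is multiplicative where it is defined.

\begin{lemma}\label{lem:agree}
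If $l$ acts on $L^p(\G)$, then $\pi^p(l)x=l(\varphi_x)$ for all $x\in L$.
\end{lemma}
\begin{proof}
For $y\in L$, let $w=l^*(y)-\pi^p(l)^*(y)\in\M+L^{p'}(\G)\subseteq\M+\M_*$. Then $[w,x]=[l(\varphi_x)-\pi^p(l)x,y]$ for $x\in L$. This vanishes for $x\in\mf m_0$, so $w=0$. As $y$ was arbitrary, the result follows.
\end{proof}

\begin{theorem}\label{thm:action}
Let $m=(l,r)\in M(A)$ and $1<p<\infty$. Then $l$ acts on $L^p(\G)$, and the operator $\pi^p(m)=\pi^p(l)$ has norm at most $\|l\|^{1/p}\|r\|^{1/p'}$. The same estimate holds for the matrix norms when $m\in\Mat_k(M_{cb}(A))$.
\end{theorem}
\begin{proof}
For $z\in\M$ put $m\cdot z=Rr^*R(z)$. This is a left action of $M(A)$ which extends that of $A$. For $x\in L$ and $\omega\in A$, Proposition~\ref{prop:compat} gives
\[ \omega\cdot(m\cdot x-m\varphi_x)=(\omega m)\cdot x-(\omega m)\varphi_x=0. \]
By Proposition~\ref{prop:sep}, $m\cdot x=m\varphi_x$. So $Rr^*R$ and $l$ are compatible. As $R:\M^\op\to\M$ is a complete isometry, the map $r\mapsto Rr^*R$ is isometric from $\B(A)$ to $\B(\M)$, and completely isometric from $\CB(A)$ to $\CB(\M^\op)$. The estimates follow by interpolation.
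\end{proof}

\section{Representing the multiplier algebras}\label{sec:rep}

Given a sequence $(p_n)$ in $(1,\infty)$, let
\[ E=\ell^2\text{-}\bigoplus_nL^{p_n}(\G). \]
As in \cite{daws}, its operator space structure is obtained by interpolating the $\ell^\infty$ and $\ell^1$ sums. The norm of a matrix of diagonal operators on $E$ is then the supremum of the norms of its components. We write $\pi=\bigoplus_n\pi^{p_n}$. The \emph{idealiser} of $\pi(A)$ consists of those $T$ with $T\pi(A)\subseteq\pi(A)$ and $\pi(A)T\subseteq\pi(A)$. For the \emph{left idealiser} we ask only for the first inclusion.

We next recall the weak$^*$ topologies; compare \cite{daws10,hnr}. Let $\mathcal A$ be any of our four multiplier algebras, and let $Q\subseteq\mathcal A^*$ be the closed span of the functionals
\begin{equation}\label{eq:predual}
m\mapsto\ip{y}{m\omega}\qquad(y\in C_0(\G),\ \omega\in A).
\end{equation}
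These separate points, as $l$ determines $r$. Along an ultrafilter, a bounded family of left multipliers has a pointwise weak$^*$ limit $l:A\to C_0(\G)^*$, and $l(\omega\nu)=l(\omega)\nu\in A$. Products have dense span in $A$, as $\Delta$ is injective, and so $l(A)\subseteq A$. The same applies to pairs, and neither norms nor completely bounded norms increase in the limit. Thus the unit ball of $\mathcal A$ is $\sigma(\mathcal A,Q)$-compact, and so $\mathcal A=Q^*$. For $A=A(G)$, the space $Q$ is the closure of $L^1(G)$, so it is the predual of \cite{dch} which is used in \cite{daws}.

The norm of a multiplier can be recovered at the two ends of the scale. This adapts the limiting argument of \cite{young,daws}.

\begin{lemma}\label{lem:limit}
Let $l$ be a left multiplier which acts on each $L^{p_n}(\G)$ with norm at most $C$. If $\inf p_n=1$, then $\|l\|\leq C$. If $\sup p_n=\infty$ and $(l,r)\in M(A)$, then $\|r\|\leq C$. The same holds for matrices of multipliers with the completely bounded norms, and here $l$ and $r$ need not be assumed completely bounded.
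\end{lemma}
\begin{proof}
We treat a matrix $(l_{ij})$; for the bounded case, take all matrices to be $1\times1$. Let $x=(x_{ab})$ and $y=(y_{cd})$ be matrices over $L$, and let $p=p_n$. The map $w\mapsto([w,y_{cd}])$ has completely bounded norm $\|y\|_\M$ on $\M_*$, and $\|\varphi_y\|_{\M_*^\op}$ on $\M^\op$. Also $\|x\|_p\leq\|x\|_{\M^\op}^{1/p'}\|\varphi_x\|_{\M_*}^{1/p}$. By interpolation and Lemma~\ref{lem:agree},
\[ \big\|\big(\ip{y_{cd}}{l_{ij}(\varphi_{x_{ab}})}\big)\big\|
\leq C\big(\|x\|_{\M^\op}\|\varphi_y\|_{\M_*^\op}\big)^{1/p'}\big(\|\varphi_x\|_{\M_*}\|y\|_\M\big)^{1/p}. \]
If $\inf p_n=1$, then the left-hand side is at most $C\|\varphi_x\|_{\M_*}\|y\|_\M$. The functionals $\varphi_x$ are dense, and Kaplansky's theorem applies to the $*$-algebra $\mf m\subseteq L$. Hence $\|(l_{ij})\|\leq C$.

If $\sup p_n=\infty$, then the left-hand side is at most $C\|x\|_{\M^\op}\|\varphi_y\|_{\M_*^\op}$. By the proof of Theorem~\ref{thm:action}, its entries equal $\ip{Rr_{ij}^*R(x_{ab})}{\varphi_{y_{cd}}}$. The same density argument shows that the matrix of normal maps $(Rr_{ij}^*R)$ has norm at most $C$ on $\M^\op$. Hence $\|(r_{ij})\|\leq C$.
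\end{proof}

\begin{theorem}\label{thm:main}
Let $\G$ be a locally compact quantum group, let $A=L^1(\G)$, and suppose that $\inf p_n=1$ and $\sup p_n=\infty$.
\begin{enumerate}
\item The homomorphism $\pi:M(A)\to\B(E)$ is a weak$^*$-weak$^*$-continuous isometry onto the idealiser of $\pi(A)$ in $\B(E)$.
\item The homomorphism $\pi:M_{cb}(A)\to\CB(E)$ is a weak$^*$-weak$^*$-continuous complete isometry onto the idealiser of $\pi(A)$ in $\CB(E)$.
\end{enumerate}
If $A$ is commutative, then either condition on $(p_n)$ is enough.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:action} and Lemma~\ref{lem:limit}, $\pi$ is (completely) isometric. If $A$ is commutative then $l=r$, and only one half of the lemma is needed.

Lemma~\ref{lem:core} applies to $\mf c=\mf n\cap C_0(\G)$, since this is a left ideal of $C_0(\G)$ and $x\mapsto(xc,x\Lambda(c))$ is weak$^*$-continuous. So $\mf m\cap C_0(\G)$ is dense in every $L^{p'}(\G)$. For $x\in L$ and $y\in\mf m\cap C_0(\G)$, the coefficient $[\pi^p(m)x,y]=\ip{y}{m\varphi_x}$ has the form \eqref{eq:predual}. By density, every coefficient of $\pi$ lies in $Q$. Elementary tensors have dense span in the preduals of $\B(E)$ and $\CB(E)$, and so $\pi$ is weak$^*$-weak$^*$-continuous in both cases.

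The range of $\pi$ lies in the idealiser, as $A$ is an ideal in $M(A)$. Conversely, let $T\in\B(E)$ be in the idealiser. As $\pi$ is injective on $A$, we may define $l$ and $r$ by
\[ \pi(l(\omega))=T\pi(\omega),\qquad\pi(r(\omega))=\pi(\omega)T. \]
These maps have closed graphs, and $\omega l(\nu)=r(\omega)\nu$, so $m=(l,r)\in M(A)$. The operators $T$ and $\pi(m)$ agree on $\pi(A)E$, which has dense span by Proposition~\ref{prop:sep}. Hence $T=\pi(m)$. If $T$ is completely bounded, then $m\in M_{cb}(A)$ by Lemma~\ref{lem:limit}.
\end{proof}

When $\M=VN(G)$, the map $x\mapsto Jx^*J$ identifies our couple with the couple $(VN_r(G),A(G))$ of \cite[Section~4]{daws}. So the two theorems of \cite[Section~5]{daws} are the case $A=A(G)$, $p_n\to1$.

\section{One-sided multipliers}\label{sec:left}

For a left multiplier we have no action on $\M$ to interpolate with. We use $L^2(\G)$ instead.

\begin{lemma}\label{lem:reit}
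If $l\in M^l(A)$ acts on $L^q(\G)$, and $1<p<q$, then $l$ acts on $L^p(\G)$, with $\|\pi^p(l)\|\leq\max(\|l\|,\|\pi^q(l)\|)$. The same holds for matrices, with the completely bounded norms.
\end{lemma}
\begin{proof}
Let $x$ be a matrix over $L$ with $\|x\|_p<1$. By Stafney's lemma \cite{stafney}, $x=f(1/p)$ for some $f$ of norm less than $1$ in Calder\'on's space $\mathcal F$, where $f$ is a finite sum of scalar functions times matrices over $L$. Then $\|f(1/q+it)\|_q\leq1$ and $\|f(1+it)\|_{\M_*}\leq1$. By Lemma~\ref{lem:agree}, $l\circ f=\pi^q(l)\circ f$. Restricting this function to the strip $1/q\leq\operatorname{Re}z\leq1$ bounds the norm of $l(x)$ in the appropriate space $(L^q(\G),\M_*)_{[\theta]}$ by $\max(\|l\|,\|\pi^q(l)\|)$. By the reiteration theorem \cite{cwikel}, this space is $L^p(\G)$, isometrically at each matrix level.
\end{proof}

Let $\overline\omega(x)=\overline{\omega(x^*)}$. The map $\omega\mapsto\overline\omega$ is multiplicative, $(\omega\cdot x)^*=\overline\omega\cdot x^*$, and $(\omega^\natural\otimes\id)(W^*)=J\lambda(\overline\omega)J$. So \eqref{eq:W} and the formula $\nabla^{1/2}\Lambda(x)=J\Lambda(x^*)$ give
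\begin{equation}\label{eq:gns}
\Lambda(\omega\cdot x)=J\lambda(\overline\omega)J\Lambda(x),\qquad
\nabla^{1/2}\Lambda(\omega\cdot x)=\lambda(\omega)\nabla^{1/2}\Lambda(x)\qquad(x\in\mf m).
\end{equation}

\begin{proposition}\label{prop:cb}
Every member of $M^l_{cb}(A)$ acts on $L^2(\G)$, and $\pi^2:M^l_{cb}(A)\to\CB(L^2(\G))$ is completely contractive.
\end{proposition}
\begin{proof}
For $l\in M^l_{cb}(A)$ there is $a_l\in\hat\M$ with $\lambda(l(\omega))=a_l\lambda(\omega)$; see \cite[Corollary~4.4]{jnr} and \cite[Section~2]{daws11}. Equivalently $(l^*\otimes\id)W=(1\otimes a_l)W$, so $l\mapsto a_l$ is completely contractive. Define another left multiplier by $\overline l(\omega)=\overline{l(\overline\omega)}$, and put $b_l=Ja_{\overline l}J$. By \eqref{eq:gns},
\[ \Lambda(l(x))=b_l\Lambda(x),\qquad\nabla^{1/2}\Lambda(l(x))=a_l\nabla^{1/2}\Lambda(x)\qquad(x\in\mf m_0). \]
The space $\Lambda(\mf m_0)$ is dense and $(\nabla^{it})$-invariant, so it is a core for $\nabla^{1/2}$. Hence $a_l\nabla^{1/2}\subseteq\nabla^{1/2}b_l$.

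Let $\|(l_{ij})\|\leq1$. Taking adjoints of matrices over $\M$ shows that $\|(\overline{l_{ji}})\|\leq1$. So $\|(a_{l_{ij}})\|\leq1$ and $\|(b_{l_{ji}})\|\leq1$. Let $e$ be the spectral projection of $\nabla$ for $[1/N,N]$, and consider the entire function
\[ F(z)=\big(\nabla^{z/2}e\,b_{l_{ij}}\,e\nabla^{-z/2}\big). \]
Then $F(it)$ is unitarily conjugate to $(eb_{l_{ij}}e)$, and $F(1+it)$ to $(ea_{l_{ij}}e)$. As $\CB(H_r)=\B(H)^\op$ and $\CB(H_c)=\B(H)$, these matrices have norm at most $1$ on $H_r$ and on $H_c$ respectively. By interpolation, $F(1/2)$ has norm at most $1$ on $H_{oh}$. So does any weak operator cluster point $(T_{ij})$ of $F(1/2)$ as $N\to\infty$. Testing against the domain of $\nabla^{1/4}$ gives
\[ T_{ij}\nabla^{1/4}\Lambda(x)=\nabla^{1/4}\Lambda(l_{ij}(x))\qquad(x\in\mf m_0). \]
In view of \eqref{eq:ltwo}, this completes the proof.
\end{proof}

\subsection{Bounded multipliers of Kac algebras}

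Haagerup's little Grothendieck inequality \cite[Appendix]{haagerup} says that a bounded linear map $\Phi$ from a C$^*$-algebra to a Hilbert space satisfies $\sum\|\Phi(x_j)\|^2\leq\|\Phi\|^2(\|\sum x_j^*x_j\|+\|\sum x_jx_j^*\|)$. Hence if $\Phi:\M\to\M$ is bounded, $\sum x_j^*x_j\leq1$ and $\sum x_jx_j^*\leq1$, then
\begin{equation}\label{eq:gt}
\Big\|\sum\Phi(x_j)^*\Phi(x_j)\Big\|\leq2\|\Phi\|^2,\qquad
\Big\|\sum\Phi(x_j)\Phi(x_j)^*\Big\|\leq2\|\Phi\|^2.
\end{equation}
The factor $2$ would prevent us from obtaining an isometry. We remove it when the sums are scalars. Like Haagerup, we use a second-order perturbation, but we perturb the map itself, by automorphisms of the unit ball.

\begin{proposition}\label{prop:schwarz}
Let $\Psi$ be a bounded normal map on a von Neumann algebra $\M$. Suppose that a family $(x_j)$ and a scalar $\beta$ satisfy, with $\sigma$-weak convergence,
\[ \sum x_j^*x_j=\sum x_jx_j^*=1,\qquad\sum\Psi(x_j)^*\Psi(x_j)=\sum\Psi(x_j)\Psi(x_j)^*=\beta1. \]
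Then $\beta\leq\|\Psi\|^2$.
\end{proposition}
\begin{proof}
We may suppose that $\|\Psi\|=1$. For $\|z\|<1$, the M\"obius map
\[ g_z(x)=(1-zz^*)^{-1/2}(x+z)(1+z^*x)^{-1}(1-z^*z)^{1/2} \]
is a biholomorphic map of the open unit ball of $\M$, with $g_z(0)=z$ and $g_z'(0)x=(1-zz^*)^{1/2}x(1-z^*z)^{1/2}$; see \cite{harris}. Let $\Phi$ be a linear contraction on $\M$, and let $w=\Phi(z)$. Then $g_w^{-1}\Phi g_z$ maps the ball into itself and fixes $0$. By the Schwarz lemma, its derivative at $0$, namely
\[ \Phi_z(x)=(1-ww^*)^{-1/2}\,\Phi\big((1-zz^*)^{1/2}x(1-z^*z)^{1/2}\big)\,(1-w^*w)^{-1/2}, \]
is again a contraction. For small real $s$ we have $\Phi_{sz}=\Phi+s^2D_z\Phi+O(s^4)$, uniformly for $\|z\|\leq1$ and $\|\Phi\|\leq1$, where
\[ (D_z\Phi)(x)=\tfrac12\big(\Phi(z)\Phi(z)^*\Phi(x)+\Phi(x)\Phi(z)^*\Phi(z)-\Phi(zz^*x+xz^*z)\big). \]

Fix a finite set $I$ of $n$ indices, and let $V(\Phi)=\sum_{j\in I}D_{x_j}\Phi$. By \eqref{eq:gt}, for contractions $\Phi$ and $\Phi'$,
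\[ \|V(\Phi)\|\leq3,\qquad\|V(\Phi)-V(\Phi')\|\leq7\|\Phi-\Phi'\|. \]
Fix $t>0$, let $N$ be large, and put $s^2=nt/N$. Define contractions by $\Phi^0=\Psi$ and
\[ \Phi^{k+1}=\frac1n\sum_{j\in I}(\Phi^k)_{sx_j}=\Phi^k+\frac tNV(\Phi^k)+O(N^{-2}), \]
where the implied constant depends only on $n$ and $t$. For $k\leq N$ we get $\|\Phi^k-\Psi\|\leq3t+O(N^{-1})$. Hence $\|\Phi^N-\Psi-tV(\Psi)\|\leq21t^2+O(N^{-1})$. Letting $N\to\infty$ gives
\[ \|\Psi+tV(\Psi)\|\leq1+21t^2. \]
This bound does not depend on $I$. As $I$ increases, $V(\Psi)(x)\to(\beta-1)\Psi(x)$ $\sigma$-weakly for each $x$, because $\Psi$ is normal. So $1+t(\beta-1)\leq1+21t^2$ for all $t>0$, and hence $\beta\leq1$.
\end{proof}

Kac algebras have trivial scaling group, and this is the only property of them which we use.

\begin{theorem}\label{thm:symbol}
Suppose that $\G$ has trivial scaling group, and let $l\in M^l(A)$. There is $a\in\hat\M$ with $\|a\|\leq\|l\|$ and $\lambda(l(\omega))=a\lambda(\omega)$ for $\omega\in A$. Furthermore, $l$ acts on $L^2(\G)$ with norm at most $\|l\|$.
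\end{theorem}
\begin{proof}
Let $W_{\zeta,\eta}=(\id\otimes\omega_{\eta,\zeta})W$, and let $(e_j)$ be an orthonormal basis of $H$. We have
\begin{equation}\label{eq:biunitary}
\sum_jW_{\zeta,e_j}W_{\zeta,e_j}^*=\|\zeta\|^21=\sum_jW_{\zeta,e_j}^*W_{\zeta,e_j}.
\end{equation}
The first equality holds as $WW^*=1$. As $R=S$, we have $R(W_{\zeta,\eta})=W_{\eta,\zeta}^*$, and the second equality follows by applying $R$ to $\sum W_{e_j,\zeta}^*W_{e_j,\zeta}=\|\zeta\|^21$.

Fix a unit vector $\zeta$, and write $\zeta^*=(\,\cdot\,|\zeta)$. By \eqref{eq:gt}, the elements $l^*(W_{\zeta,e_j})$ are the entries of a bounded row $Y\in\M\overline\otimes\B(H,\mathbb C)$, and $(\omega\otimes\id)Y=\zeta^*\lambda(l(\omega))$. As $l$ is a left multiplier, $(\Delta\otimes\id)Y=Y_{13}W_{23}$. Hence
\[ (\Delta\otimes\id)(YW^*)=(YW^*)_{13}, \]
so the entries of $YW^*$ are scalars. Thus there is $\zeta'\in H$ with $l^*(W_{\zeta,e_j})=W_{\zeta',e_j}$ for all $j$. By \eqref{eq:biunitary} and Proposition~\ref{prop:schwarz}, $\|\zeta'\|\leq\|l\|$.

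The vector $\zeta'$ is determined by the equations $\lambda(\omega)^*\zeta'=\lambda(l(\omega))^*\zeta$. So $a^*\zeta=\zeta'$ defines a linear operator $a$ with $\|a\|\leq\|l\|$ and $a\lambda(\omega)=\lambda(l(\omega))$. As $a\hat\M\subseteq\hat\M$, we have $a\in\hat\M$.

Finally, the action of $A$ on $\M$ commutes with $(\sigma_t)$, because $(\tau_t)$ is trivial. So the two operators $J\lambda(\overline\omega)J$ and $\lambda(\omega)$ in \eqref{eq:gns} commute with $\nabla^{it}$ and coincide. Thus \eqref{eq:ltwo} carries $\pi^2(\omega)$ to $\lambda(\omega)$, and hence carries $l|_{\mf m_0}$ to a restriction of $a$.
\end{proof}

\begin{theorem}\label{thm:left}
Let $\G$ be a locally compact quantum group, and let $(p_n)$ be a sequence in $(1,2]$ with $\inf p_n=1$.
\begin{enumerate}
\item The homomorphism $\pi:M^l_{cb}(A)\to\CB(E)$ is a weak$^*$-weak$^*$-continuous complete isometry onto the left idealiser of $\pi(A)$ in $\CB(E)$.
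\item If $\G$ has trivial scaling group, then $\pi:M^l(A)\to\B(E)$ is a weak$^*$-weak$^*$-continuous isometry onto the left idealiser of $\pi(A)$ in $\B(E)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:cb}, Theorem~\ref{thm:symbol} and Lemma~\ref{lem:reit}, $\pi$ is defined and (completely) contractive. It is (completely) isometric by Lemma~\ref{lem:limit}. Weak$^*$-continuity is proved as in Theorem~\ref{thm:main}, using Lemma~\ref{lem:agree}. Also $\pi(l)\pi(\omega)=\pi(l(\omega))$, so the range lies in the left idealiser.

Let $T$ be in the left idealiser. By the Closed Graph Theorem, $\pi(l(\omega))=T\pi(\omega)$ defines some $l\in M^l(A)$. On the copy of $\mf m_0$ in each summand of $E$, the operator $T$ agrees with $l$. So $l$ acts on each $L^{p_n}(\G)$, and $T=\pi(l)$. If $T$ is completely bounded, then so is $l$, by Lemma~\ref{lem:limit}.
\end{proof}

\subsection{A counter-example}

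We now show that the hypothesis in Theorem~\ref{thm:left}(2) cannot be dropped. Let $N\geq2$, and let $q_1,\dots,q_N>0$ satisfy $\sum q_i=\sum q_i^{-1}=d$, so that $d\geq2$. There is a free unitary quantum group whose fundamental representation $u$ and Haar state $h$ satisfy
\[ h(u_{ij}^*u_{kl})=\frac{\delta_{ik}\delta_{jl}}{q_id},\qquad
h(u_{ij}u_{kl}^*)=\frac{\delta_{ik}\delta_{jl}\,q_j}{d},\qquad
\sigma_t(u_{ij})=(q_iq_j)^{it}u_{ij}. \]
By Banica's theorem \cite{banica}, its irreducible representations $u^w$ are indexed by words in two letters $\alpha,\beta$, where $u^\alpha=u$ and $u^\beta$ is its conjugate. We have $u^\alpha\otimes u^w\cong u^{\alpha w}\oplus u^{w'}$ if $w=\beta w'$, and $u^\alpha\otimes u^w\cong u^{\alpha w}$ otherwise. The same holds with the letters exchanged. The next estimate uses the method of \cite{vergnioux}; we need its constant to be independent of the $q_i$.

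\begin{lemma}\label{lem:rd}
If $x\in\lin\{u_{ij}\}$, then $\|x\|\leq\sqrt2\,\big(h(x^*x)^{1/2}+h(xx^*)^{1/2}\big)$.
\end{lemma}
\begin{proof}
Let $H_w\subseteq H$ be the space of coefficients of $u^w$. Let $d_w$ be the quantum dimension and $Q_w$ the Woronowicz matrix of $u^w$. The fusion rules give $d_{\alpha w},d_{\beta w}\geq(d-1)d_w\geq d_w$, by induction on the length of $w$.

For a matrix $X$, write $u^w(X)=\sum X_{ji}u^w_{ij}$. By the orthogonality relations, its norm in $H$ is $d_w^{-1/2}\|XQ_w^{-1/2}\|_{HS}$. The component of $u^\alpha(X)u^w(Y)$ in $H_{\alpha w}$ is $u^{\alpha w}(V^*(X\otimes Y)V)$, where $V$ is an isometric intertwiner, so that $VQ_{\alpha w}=(Q_\alpha\otimes Q_w)V$. Hence the block of $x$ from $H_w$ to $H_{\alpha w}$ has norm at most
\[ (dd_w/d_{\alpha w})^{1/2}h(x^*x)^{1/2}\leq\sqrt2\,h(x^*x)^{1/2}. \]
These blocks have orthogonal domains and orthogonal ranges, so their sum obeys the same bound. The remaining blocks of $x$ go from $H_{\beta w}$ to $H_w$. They are the adjoints of the blocks of $x^*$ from $H_w$ to $H_{\beta w}$, to which the same argument applies.
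\end{proof}

\begin{theorem}\label{thm:counter}
There is a compact quantum group $\G$, and a bounded left multiplier of $A=L^1(\G)$, which acts on no $L^p(\G)$ with $1<p<\infty$. In particular, for no choice of $(p_n)$ does $\pi:A\to\B(E)$ extend to a homomorphism on $M^l(A)$.
\end{theorem}
\begin{proof}
Take $q_1=\epsilon$ and $q_2=\dots=q_N=2$, where $\epsilon\in(0,1)$ solves $\epsilon^{-1}-\epsilon=3(N-1)/2$. Thus $\epsilon\to0$ as $N\to\infty$. Let $c_j(x)=\epsilon d\,h(u_{1j}^*x)$. The adjoint of left multiplication by the functional $c_2$ is
\[ \Psi(x)=(c_2\otimes\id)\Delta(x)=\sum_jc_j(x)u_{2j}. \]
If $\|x\|\leq1$, then $\sum|c_j(x)|^2\leq\epsilon d$ by Bessel's inequality. So $y=\Psi(x)$ has $h(y^*y)\leq\epsilon/2$ and $h(yy^*)\leq2\epsilon$. By Lemma~\ref{lem:rd}, $\|\Psi\|\leq3\epsilon^{1/2}$.

Choose such quantum groups $\G_k$ with $\epsilon_k\leq2^{-k}$, and let $\G$ be their product \cite{shwang}. Let $\mathbb E_k$ be the conditional expectation onto the $k$th tensor factor which preserves the Haar state. Let $l_k$ be left multiplication by $c_2\circ\mathbb E_k$, so that $l_k^*=\Psi_k\mathbb E_k$. Then
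\[ l=\sum_kk^{-2}\epsilon_k^{-1/2}l_k \]
converges in norm to a left multiplier. In the $k$th factor we have $l^*(u_{12})=k^{-2}\epsilon_k^{-1/2}u_{22}$.

Let $1<p\leq2$, and work in the $k$th factor, with $\epsilon=\epsilon_k$. By \eqref{eq:ltwo}, $\|u_{ij}\|_2=(q_j/q_i)^{1/4}d^{-1/2}$. By Lemma~\ref{lem:rd}, $\|u_{12}\|\leq4(\epsilon d)^{-1/2}$. The $L^p$ norms of a state increase with $p$ and are log-convex in $1/p$, so
\[ \|u_{22}\|_{p'}\geq d^{-1/2},\qquad
\|u_{12}\|_{p'}\leq\|u_{12}\|^{1-2/p'}\|u_{12}\|_2^{2/p'}\leq4\epsilon^{-1/2+1/(2p')}d^{-1/2}. \]
If $l$ acted on $L^p(\G)$, then by Lemma~\ref{lem:agree} the adjoint of $\pi^p(l)$ would agree with $l^*$ on $\M$. This would give $\|\pi^p(l)\|\geq\frac14k^{-2}\epsilon_k^{-1/(2p')}$ for all $k$, which is impossible. The case $p>2$ follows from Lemma~\ref{lem:reit}.

Finally, an extension of $\pi$ would send $l$ to an operator $T$ with $T\pi(\omega)=\pi(l(\omega))$ for all $\omega$. Then $l$ would act on each $L^{p_n}(\G)$.
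\end{proof}

\section{The Fig\`a-Talamanca--Herz spaces}\label{sec:ap}

In this section $G$ is a discrete group, so that $L^p(\hat G)$ is the $L^p$ space of the canonical trace on $VN(G)$. We identify operators with their Fourier coefficients, and write $xy$ for convolution and $x\cdot y$ for the pointwise product. The space $A_p(\hat G)\subseteq C^*_\lambda(G)$ of \cite[Section~6]{daws} is the image of the projective tensor product of $L^p(\hat G)$ and $L^{p'}(\hat G)$ under the coefficient map of $\pi^p$, with the quotient norm. This map is $x\otimes y\mapsto x\cdot\check y$, where $\check y(s)=y(s^{-1})$, and $y\mapsto\check y$ is isometric. Hence $A_p(\hat G)=A_{p'}(\hat G)$, and for finitely supported functions,
\begin{equation}\label{eq:ap}
\|x\cdot y\|_{A_p}\leq\|x\|_p\|y\|_{p'},\qquad\Big|\sum_sf(s)m(s)\Big|\leq\|f\|_{A_p}\|\pi^p(m)\|.
\end{equation}
We test these inequalities using $\Lambda(p)$ constants; for their relation to multipliers see \cite{harcharras}.

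\begin{lemma}\label{lem:energy}
Suppose that $2<p<\infty$ and that $A_p(\hat G)$ is a subalgebra of $C^*_\lambda(G)$. There is $\gamma\in(0,1)$ with the following property. Let $a,b\in G$, let $N,N'$ be powers of $2$, and suppose that
\[ X=\{a^ib^j:0\leq i<N,\ 0\leq j<N'\} \]
has $NN'$ elements. Then at least $\gamma|X|$ elements $g\in G$ have more than $\gamma|X|$ representations $g=s^{-1}t$ with $s,t\in X$.
\end{lemma}
\begin{proof}
By the Closed Graph Theorem and uniform boundedness, the product on $A_p(\hat G)$ is bounded. Below, constants depend only on $p$ and on this bound.

Let $f_a=\sum_{i<N}\pm\delta_{a^i}$ have the Rudin--Shapiro signs, so that $\|f_a\|_p\leq\sqrt{2N}$. Let $D=\sum_{i<N}\delta_{a^i}$. The Dirichlet kernel at $e^{2\pi it}$ is bounded by $\min(N,1/(2|t|))$ for $|t|\leq1/2$, and $a$ has order at least $N$. So $\|D\|_{p'}\leq C_1N^{1/p}$, whether or not the order of $a$ is finite. As $f_a=f_a\cdot D$, we get $\|f_a\|_{A_p}\leq\sqrt2\,C_1N^{1/2+1/p}$. Define $f_b$ similarly, using $N'$. Then $f=f_af_b$ takes the values $\pm1$ on $X$, vanishes elsewhere, and has $\|f\|_{A_p}\leq C_2|X|^{1/2+1/p}$.

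Let $K$ be the largest value of $\|x\|_p$ for $x$ supported on $X$ with $\|x\|_2=1$, and fix $x$ attaining it. For any $y$ we have $\|f\cdot y\|_p\leq K\|y\|_2\leq K\|y\|_p$. So \eqref{eq:ap}, with $m=f$, gives
\[ K\geq C_2^{-1}|X|^{1/2-1/p}. \]
The function $1/q\mapsto\log(\|x\|_q|X|^{1/q-1/2})$ is convex on $[0,1/2]$. It is at most $0$ at both ends, and at least $-\log C_2$ at $1/p$. So its value at $1/4$ is bounded below by a constant. Thus $\|x\|_4^4\geq2\gamma|X|$ for some constant $\gamma\in(0,1)$. Now
\[ \|x\|_4^4=\sum_g\Big|\sum_{s^{-1}t=g}\overline{x(s)}x(t)\Big|^2. \]
By Cauchy--Schwarz, those $g$ with at most $\gamma|X|$ representations contribute at most $\gamma|X|$ in total, and every other $g$ contributes at most $1$. The result follows.
\end{proof}

\begin{theorem}\label{thm:law}
Let $G$ be a discrete group, and let $1<p<\infty$ with $p\neq2$. If $A_p(\hat G)$ is a subalgebra of $C^*_\lambda(G)$, then there is an integer $e\geq1$ such that $a^eb^e=b^ea^e$ for all $a,b\in G$.
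\end{theorem}
\begin{proof}
We may suppose that $p>2$. Fix powers of $2$ with $N>2/\gamma$ and $N'>N/\gamma$, and let $a,b\in G$. If $a^i=b^j$ for some $|i|,|j|<N'$, not both zero, then $a^{N'!}$ and $b^{N'!}$ commute. Suppose that there is no such relation, so that Lemma~\ref{lem:energy} applies.

As $\gamma NN'>2N'$ and $\gamma NN'>N^2$, some $g\notin\{b^j:|j|<N'\}$ has more than $N^2$ representations $g=b^{-j}a^{i'-i}b^{j'}$. Two of them have the same pair $(i,i')$, and $k=i'-i$ is non-zero by the choice of $g$. Comparing them gives the first of the relations
\begin{equation}\label{eq:bs}
a^kb^ma^{-k}=b^n,\qquad b^{k'}a^{m'}b^{-k'}=a^{n'}.
\end{equation}
The second follows by exchanging $a$ and $b$. All six exponents are non-zero and less than $N'$ in modulus.

There are only finitely many such pairs of relations. So it suffices to show that, in the group presented by \eqref{eq:bs}, some non-zero powers of $a$ and $b$ commute. This is clear if $m=n$, or if $a$ has finite order. Otherwise, the commensurator of $\langle a\rangle$ carries a homomorphism $\chi$ to $\mathbb Q^\times$, where $\chi(g)=j/i$ if $ga^ig^{-1}=a^j$ with $i\neq0$. The commensurator contains $a$ and $c=b^{k'}$, and $a^kc^ma^{-k}=c^n$. Hence $\chi(c)^{m-n}=1$, so $n'=\pm m'$. Thus $c^2$ commutes with $a^{m'}$.
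\end{proof}

\begin{theorem}
Let $G$ be a finitely generated, residually finite group, and let $1<p<\infty$. Then $A_p(\hat G)$ is a subalgebra of $C^*_\lambda(G)$ if and only if $p=2$ or $G$ is virtually abelian.
\end{theorem}
\begin{proof}
Daws showed that $A_2(\hat G)=\ell^1(G)$ in \cite[Section~6]{daws}. Suppose that $G_0$ is an abelian normal subgroup of finite index. Translations are isometric on $L^p(\hat G)$, and restriction to a coset of $G_0$ is contractive. So $A_p(\hat G)=\sum_sA_p(\hat G_0)\delta_s$, where $s$ runs over a transversal. Here $A_p(\hat G_0)$ is the classical Fig\`a-Talamanca--Herz algebra of the compact group $\hat G_0$. It is an algebra by \cite{herz}, and it is invariant under the automorphisms of $G_0$. Hence $A_p(\hat G)$ is an algebra.

Conversely, suppose that $p\neq2$ and that $A_p(\hat G)$ is an algebra. By Theorem~\ref{thm:law}, the $e$th powers generate an abelian normal subgroup. As the profinite topology on $G$ is Hausdorff, the closure $G_0$ of this subgroup is also abelian and normal. The quotient $G/G_0$ is finitely generated, residually finite and of finite exponent. It is therefore finite, by the solution of the restricted Burnside problem \cite{zelmanov}.
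\end{proof}

For example, when $p\neq2$, the space $A_p(\hat G)$ is not an algebra if $G$ is the free group on two generators, or the integer Heisenberg group. So amenability of $G$ is not enough.

\end{document}
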